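\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ff}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}

\title{The Duke--Erd\H os forbidden sunflower problem:\\ fully polynomial dependencies and the case $k=2t$}
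\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{sunflower with $s$ petals} consists of $s$ distinct sets whose pairwise intersections all equal one set, the \emph{core}. Let $\phi(s,t)$ be the largest size of a family of $t$-sets with no such sunflower. Duke and Erd\H os asked for the largest size $f$ of a family in $\binom{[n]}{k}$ with no sunflower with $s$ petals and core of size $t-1$. Frankl and F\"uredi conjectured that $f\sim\phi(s,t)\binom{n-t}{k-t}$ for fixed $s$ and $k\ge 2t-1$, and proved this for $k\ge 2t+1$. Kupavskii and Noskov extended the upper bound to $n\ge \mathrm{poly}(s,t)k$, under an additional condition $n\ge n_0(s,t)$ that is doubly exponential in $t$.

We show that $f\le (1+st^{C}k/n)\,\phi(s,t)\binom{n-t}{k-t}$ whenever $k\ge(2+\varepsilon)t$ and $n\ge st^Ck$, where $C=C(\varepsilon)$. No further condition is needed. For fixed $t$ and all $k\ge 2t+1$, we obtain the asymptotics of $f$ in the whole range $sk=o(n)$. We also prove the Frankl--F\"uredi conjecture for $k=2t$. The proofs are elementary: they use neither F\"uredi's homogeneous subfamilies nor hypercontractivity.
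\end{abstract}

\tableofcontents

\section{Introduction}

Write $[n]=\{1,\dots,n\}$, and let $\binom{X}{k}$ be the family of $k$-subsets of a set $X$. Distinct sets $F_1,\dots,F_s$ form a \emph{sunflower with $s$ petals} and \emph{core} $J$ if $F_i\cap F_j=J$ for all $i\ne j$. The sets $F_i\setminus J$ are its \emph{petals}.

Let $\phi(s,t)$ be the largest size of a family of $t$-sets that has no sunflower with $s$ petals. Erd\H os and Rado~\cite{ER60} proved that $(s-1)^t\le\phi(s,t)\le t!(s-1)^t$. The work of Alweiss, Lovett, Wu and Zhang~\cite{ALWZ21} led to the bound $(Cs\log t)^t$~\cite{BCW21}, and an exponential bound was recently announced in~\cite{OAI26}. For fixed $t$ and $s\to\infty$, Kostochka, R\"odl and Talysheva~\cite{KRT99} showed that $\phi(s,t)=(1+o(1))s^t$. The exact value is unknown in most cases. Our subject is the version of the question in which the size of the core is prescribed.

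\begin{problem}[Duke and Erd\H os~\cite{DE77}]
Determine the largest size $f(n,k,s,t)$ of a family $\ff\subset\binom{[n]}{k}$ that has no sunflower with $s$ petals and core of size $t-1$.
\end{problem}

The case $t=1$ is the subject of the Erd\H os Matching Conjecture. The case $s=2$ is the Erd\H os--S\'os forbidden intersection problem. It was solved for $k\ge 2t$ and $n\ge n_0(k)$ in~\cite{FF85}, for $n$ linear in $k$ and fixed $t$ in~\cite{KL21,EKL24}, and for certain polynomial dependencies, with $t<\sqrt k$, in~\cite{KZ24}. The basic result for general $s$ is the following.

\begin{theorem}[Frankl and F\"uredi~\cite{FF87}]\label{thm:FF}
Let $s$, $t$ and $k\ge 2t+1$ be fixed, and let $n\to\infty$. Then $f(n,k,s,t)=(\phi(s,t)+o(1))\binom{n-t}{k-t}$.
\end{theorem}

Frankl and F\"uredi conjectured that the same formula holds for all $k\ge 2t-1$. For $s\ge3$, the two remaining values of $k$ have been open apart from small cases, such as $k=3$~\cite{CF87}; see the account in~\cite{BBS23}, and~\cite{HW26} for recent work on cores of size one.

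Later work allowed the parameters to grow. Brada\v c, Buci\'c and Sudakov~\cite{BBS23} found $f(n,k,s,t)$ for all $s$, up to a factor that depends on $k$. Kupavskii and Noskov~\cite{KN24} proved that
\begin{equation}\label{eq:KN}
f(n,k,s,t)\le\Big(1+\sqrt[3]{2^{54}s^{15}t^{18}k/n}\Big)\phi(s,t)\binom{n-t}{k-t}
\end{equation}
if $k\ge 2t+1$, $n\ge Cs^{43}t^{82}k$ and $n\ge n_0(s,t)$. Their $n_0(s,t)$ is doubly exponential in $t$. They can omit it when $k\ge 33st^2\ln n$, and they announced that it can be omitted when $k\ge\mathrm{poly}(s,t)$. In~\cite{KN25} they obtained stability and exact results for $n\ge n_0(s,k)$.

We remove the condition $n\ge n_0(s,t)$ in almost the whole range of $k$. We also remove the cube root, and make the dependence on $s$ linear. Here is a short form of the result; the full statement is in Section~\ref{sec:main}.

\begin{theorem}\label{thm:short}
For every $\varepsilon>0$ there is $C>0$ with the following property. If $s,t\ge2$, $k\ge(2+\varepsilon)t$ and $n\ge st^Ck$, then
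\[
f(n,k,s,t)\le\Big(1+\frac{st^Ck}{n}\Big)\phi(s,t)\binom{n-t}{k-t}.
\]
\end{theorem}

For fixed $t$, our bounds extend Theorem~\ref{thm:FF} to the following range, which cannot be enlarged beyond $n$ of order $sk$.

\begin{corollary}\label{cor:fixed}
Fix $t\ge2$. Let $s\ge2$ and $k\ge 2t+1$ be arbitrary functions of $n$ with $sk=o(n)$. Then $f(n,k,s,t)=(1+o(1))\,\phi(s,t)\binom{n-t}{k-t}$.
\end{corollary}

We also settle one of the two remaining cases of the Frankl--F\"uredi conjecture for $k\ge 2t-1$.

\begin{theorem}\label{thm:2t}
For fixed $s,t\ge2$, we have $f(n,2t,s,t)=\phi(s,t)\binom nt+O(n^{t-1})$.
\end{theorem}

Two gaps remain. We do not settle the case $k=2t-1$, and for $k=2t+o(t)$ our lower bound on $n$ is not polynomial in $t$.

Let us describe the method and its sources. Frankl and F\"uredi split most sets $F\in\ff$ as $D\cup S$ with $|S|=t$, in such a way that the sets $S$ belonging to one $D$ contain no sunflower. They obtain the splitting from F\"uredi's homogeneous subfamilies, whose doubly exponential cost is unavoidable~\cite{JJSW25}. The variant in~\cite{JJSW25} still costs a factor $2^{\Theta(k^2)}$. We instead encode each set separately. As in~\cite{BBS23}, an element is cheap to encode if it lies in a small cover of the link of a set that is already known. The main new ingredient is a procedure that takes $F$ apart one element at a time, while maintaining a minimal \emph{stable} subset. Its output is either a splitting of the above kind or an encoding with additional cheap elements, and those elements pay for the description of the run.

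For large $k$, we first pass to sets of size $O(t)$ by the spread approximation method of Kupavskii and Zakharov~\cite{KZ24}. The spread lemma would lose a factor $\log k$ here, which~\cite{KN24} avoids by hypercontractivity. We avoid it by combining the fragments of~\cite{ALWZ21,PP24} with Katona's shadow theorem.

Section~\ref{sec:notation} fixes the notation, and Section~\ref{sec:main} states the main theorem and derives the results above. Section~\ref{sec:prelim} contains preliminaries. Section~\ref{sec:proof} reduces the main theorem to three statements, which are proved in Sections~\ref{sec:reduction}, \ref{sec:encoding} and~\ref{sec:2t}.

\section{Notation}\label{sec:notation}

Throughout, $s,t\ge2$, and
\[
\ell=t-1,\qquad \phi=\phi(s,t),\qquad q=7t,\qquad R=sq .
\]
Since $\phi\ge(s-1)^t$, we have $s^t\le 2^t\phi$. The symbols $C_1,C_2,\dots$ denote absolute constants. We put $\binom ab=0$ if $b<0$ or $b>a$, and write $A+x$ and $A-x$ for $A\cup\{x\}$ and $A\setminus\{x\}$. Unless stated otherwise, a sunflower has $s$ petals.

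For a family $\ff$ and sets $A\subset B$, let
\[
\ff(A,B)=\{F\setminus B: F\in\ff,\ F\cap B=A\},\qquad \ff(A)=\ff(A,A).
\]
A nonempty family $\cA$ is \emph{$\rho$-spread} if $|\cA(J)|\le\rho^{-|J|}|\cA|$ for all $J$. A \emph{$p$-random subset} of a set contains each element independently with probability $p$.

A family, uniform or not, is \emph{admissible} if it has no members $G_1,\dots,G_s$, \emph{not necessarily distinct}, such that all $G_i\cap G_j$ with $i\neq j$ equal the same $\ell$-set. In particular, an admissible family has no member of size $\ell$. For $k\ge t$, the number $f(n,k,s,t)$ is the largest size of an admissible subfamily of $\binom{[n]}k$.

\section{Main result}\label{sec:main}

\begin{theorem}\label{thm:main}
There is an absolute constant $C\ge1$ such that the following holds. Let $s,t\ge2$ and $n\ge k\ge 2t$, and put
\begin{equation}\label{eq:K}
K=\begin{cases}
Cst^5 & \text{if } k\ge5t,\\
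s\,t^{Ck^2/(k-2t)^2} & \text{if } 2t<k<5t,\\
(2^{t^2}s)^{Ct^3} & \text{if } k=2t.
\end{cases}
\end{equation}
Then
\begin{equation}\label{eq:series}
f(n,k,s,t)\le\phi(s,t)\sum_{j=0}^{k-t}K^j\binom{n}{k-t-j}.
\end{equation}
In particular, if $n\ge4Kk$, then
\begin{equation}\label{eq:main}
f(n,k,s,t)\le\Big(1+\frac{12Kk}{n}\Big)\phi(s,t)\binom{n-t}{k-t}.
\end{equation}
\end{theorem}

Theorem~\ref{thm:short} follows at once, with $C=O(\varepsilon^{-2})$ for $\varepsilon\le1$. Even for $k=2t+1$ we only need $n\ge st^{O(t^2)}$, whereas the proof of~\eqref{eq:KN} needs $n\ge s^{2^{\Omega(t)}}$ there. Lower bounds come from the following construction.

\begin{example}[\cite{FF87}]\label{ex}
Let $\cT$ be a family of $t$-sets with no sunflower, whose union $V\subset[n]$ has $v$ elements. Then $\{F\in\binom{[n]}k:F\cap V\in\cT\}$ is admissible, and its size is
\[
|\cT|\binom{n-v}{k-t}\ge\Big(1-\frac{vk}{n}\Big)|\cT|\binom{n-t}{k-t}.
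\]
\end{example}

For $|\cT|=\phi$ we have $v\le t\phi$. Hence, for fixed $s$ and $t$ and uniformly in $k\ge 2t$, the formula of Theorem~\ref{thm:FF} holds with relative error $O(k/n)$. This includes Theorem~\ref{thm:2t}.

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
For fixed $t$ and $k\ge2t+1$ we have $K=O(s)$, so~\eqref{eq:main} gives the upper bound. Let $\eta>0$. By the result of~\cite{KRT99} quoted above, there is $s_0$ such that $(s-1)^t\ge(1-\eta)\phi$ for $s>s_0$. For such $s$, apply Example~\ref{ex} to the complete $t$-partite family with parts of size $s-1$, for which $v<st$. For $s\le s_0$, apply it to an extremal $\cT$, for which $v$ is bounded. In both cases $vk/n\to0$.
\end{proof}

The formula in Corollary~\ref{cor:fixed} fails when $n\le(s-1)k/4$, since then
\[
\binom nk\le\Big(\frac{2n}{k}\Big)^t\binom{n-t}{k-t}\le2^{-t}\phi\binom{n-t}{k-t}.
\]

\section{Preliminaries}\label{sec:prelim}

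\subsection{Extendable sets}\label{sec:ext}

Fix an admissible family $\cG$ of subsets of $[n]$, each of size at most $q$. The following notion is a form of the kernels used in the Delta-system method.

\begin{definition}
A set $A\subset[n]$ is \emph{extendable} if, for every $X\subset[n]\setminus A$ with $|X|\le R$, there is $G\in\cG$ with $A\subset G$ and $G\cap X=\varnothing$.
\end{definition}

Members of $\cG$ are extendable, and extendable sets have size at most $q$.

\begin{lemma}\label{lem:ext}
\emph{(a)} The family of extendable sets is admissible.

\emph{(b)} If $A$ is not extendable, then there is a set $Z(A)\subset[n]\setminus A$ of size at most $R$ that meets every extendable superset of $A$.
\end{lemma}

\begin{proof}
(a) Let $A_1,\dots,A_s$ be extendable. For $j=1,\dots,s$ in turn, replace $A_j$ by a member of $\cG$ that contains $A_j$ and avoids all elements of the other current sets that lie outside $A_j$. There are at most $R$ elements to avoid, and no pairwise intersection changes. Now use that $\cG$ is admissible.

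(b) Let $Z(A)$ be a set $X$ witnessing that $A$ is not extendable. If an extendable $M\supset A$ missed $Z(A)$, then so would some $G\in\cG$ containing $M$, a contradiction.
\end{proof}

We fix one such set $Z(A)$ for each $A$ that is not extendable.

\subsection{Two intersection theorems}

\begin{theorem}[Katona~\cite{Kat64}]\label{thm:katona}
Let $1\le d\le h$, and let $\cA$ be a family of $h$-sets, any two of which share at least $d$ elements. Then at least $|\cA|$ sets of size $h-d$ are contained in members of $\cA$.
\end{theorem}

\begin{theorem}[Frankl and Katona~\cite{FK79}; see also~\cite{BBS23}]\label{thm:FK}
Among any $\ell+1$ subsets of a set of size at most $\ell$, not necessarily distinct, there are $a+1$ whose intersection has size exactly $a$, for some $0\le a\le\ell$.
\end{theorem}

We use the second theorem as in~\cite{FF85,BBS23}, in the following form.

\begin{corollary}\label{cor:FK}
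Let $|H|\ge t$ and $|S|\le\ell$, and let $I_x\subset H$ for each $x\in S$. Then there is $L\subset H$ with $|L|+|\{x\in S:I_x\subset L\}|=\ell$.
\end{corollary}

\begin{proof}
Take a $t$-subset $H_0\subset H$, and put $A_h=\{x\in S:I_x\subset H_0-h\}$ for $h\in H_0$. Theorem~\ref{thm:FK} gives a nonempty $U\subset H_0$ with $|\bigcap_{h\in U}A_h|=|U|-1$. Take $L=H_0\setminus U$.
\end{proof}

\subsection{Disjoint representatives}

The next lemma is a version of a lemma from~\cite{KLLM21}. We include the short proof by shifting.

\begin{lemma}\label{lem:rainbow}
Let $W$ be a $\frac1{9s}$-random subset of $[n]$, and let $\cU_1,\dots,\cU_s\subset2^{[n]}$ satisfy $\PP(W\in\cU_j)\ge1/2$. Then there are pairwise disjoint sets $U_1\in\cU_1,\dots,U_s\in\cU_s$.
\end{lemma}

\begin{proof}
Simultaneous shifting preserves the number of sets of each size in each family. If the shifted families have pairwise disjoint representatives, then so do the original ones~\cite{Fra87,HLS12}. We may therefore assume that all $\cU_j$ are shifted. The probability that $|W\cap[is]|\ge i$ for some $i\ge1$ is at most $\sum_{i\ge1}\binom{is}{i}(9s)^{-i}\le\sum_{i\ge1}(e/9)^i<1/2$. So $\cU_j$ has a member $U$ whose $i$-th smallest element exceeds $is$ for each $i\le|U|$. Being shifted, $\cU_j$ contains $\{j+(i-1)s:1\le i\le|U|\}$. These sets are disjoint for different $j$.
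\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Put $m=\min\{k,5t\}$. For a $k$-set $F\subset[n]$, let $E(F)$ be the set of its $m$ smallest elements. We say that a family $\cG$ \emph{supports} $F$ if $E(F)\subset G\subset F$ for some $G\in\cG$. The proof rests on three statements.

\begin{theorem}\label{thm:reduction}
Let $k\ge5t$, and let $\ff\subset\binom{[n]}k$ be admissible. There is an admissible family $\cG$ of sets of size at most $q$ that supports all but at most $16(576st)^{2t}\binom{n}{k-2t}$ members of $\ff$.
\end{theorem}

\begin{theorem}\label{thm:encoding}
Let $k\ge2t+1$, and let $\cG\subset 2^{[n]}$ be an admissible family of sets of size at most $q$. If the absolute constant in~\eqref{eq:K} is large enough, then the number of $k$-sets supported by $\cG$ is at most the right-hand side of~\eqref{eq:series}.
\end{theorem}

\begin{theorem}\label{thm:boundary}
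Every admissible family $\ff\subset\binom{[n]}{2t}$ satisfies $|\ff|\le\phi\binom nt+(2^{t^2}s)^{C_1t^3}\binom n{t-1}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ff\subset\binom{[n]}k$ be admissible. We first prove~\eqref{eq:series}.

\textbf{Case 1: $k\ge5t$.} Combine Theorems~\ref{thm:reduction} and~\ref{thm:encoding}. Since $16(576st)^{2t}\le\phi\,(C_2st^2)^t$, the unsupported sets are absorbed by the term $j=t$ after increasing $C$.

\textbf{Case 2: $2t<k<5t$.} Apply Theorem~\ref{thm:encoding} with $\cG=\ff$.

\textbf{Case 3: $k=2t$.} Apply Theorem~\ref{thm:boundary}.

Now suppose that $x=Kk/n\le1/4$. For $a\le k$ we have $\binom n{a-1}\le\frac{2k}{n}\binom na$, so the sum in~\eqref{eq:series} is at most $(1-2x)^{-1}\binom n{k-t}\le(1+4x)\binom n{k-t}$. Since $K\ge t$,
\[
\binom n{k-t}\Big/\binom{n-t}{k-t}\le\Big(1+\frac{2k}n\Big)^t\le e^{2x}\le1+4x .
\]
Finally, $(1+4x)^2\le1+12x$, which gives~\eqref{eq:main}.
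\end{proof}

\section{Proof of Theorem~\ref{thm:reduction}}\label{sec:reduction}

\subsection{A spread lemma for dense families}

In the following lemma, the required spreadness depends on the density of the family and not on its uniformity.

\begin{lemma}\label{lem:spread}
Let $0<p\le1/2$, and let $d\ge1$ be an integer. Suppose that $\cA\subset\binom Vh$ is $\rho$-spread, where $\rho\ge8d/p$, and that $|\cA|\ge8p^{-d}\binom{|V|}{h-d}$. Then a $2p$-random subset of $V$ contains a member of $\cA$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
Let $W$ and $W'$ be independent $p$-random subsets of $V$. It is enough to find a member of $\cA$ in $W\cup W'$.

For $A\in\cA$ and $A\subset Y\subset V$, call $(A,Y)$ \emph{bad} if every $A'\in\cA$ with $A'\subset Y$ satisfies $|A'\cap A|\ge d$. For fixed $Y$, any two sets $A$ that form bad pairs with $Y$ share at least $d$ elements. By Theorem~\ref{thm:katona}, there are at most $\binom{|Y|}{h-d}$ such sets. (There are none if $d>h$.) For $Y\supset A$ we have $\PP(A\cup W=Y)=p^{-h}\,\PP(W=Y)$. Hence the expected number of $A\in\cA$ for which $(A,A\cup W)$ is bad is at most
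\[
p^{-h}\,\EE\binom{|W|}{h-d}=p^{-d}\binom{|V|}{h-d}\le\frac{|\cA|}{8}.
\]
So with probability at least $3/4$, the family $\cA'$ of the remaining sets $A$ has size at least $|\cA|/2$. Fix such a $W$.

For each $A\in\cA'$, choose $A'\in\cA$ with $A'\subset A\cup W$ such that $Q_A=A'\cap A$ has size less than $d$. Then $A'\subset Q_A\cup W$. Let $Q$ and $Q'$ be independent copies of $Q_A$, with $A$ uniform in $\cA'$. Since $Q_A\subset A$, we have $\PP(J\subset Q')\le(2/\rho)^{|J|}$ for every $J$. The function $\xi(W')=\EE_Q\big[p^{-|Q|}\mathbf 1\{Q\subset W'\}\big]$ has mean $1$, and
\[
\EE\,\xi^2=\EE\,p^{-|Q\cap Q'|}\le\EE\sum_{J\subset Q}\Big(\frac{2}{p\rho}\Big)^{|J|}\le\Big(1+\frac2{p\rho}\Big)^d\le e^{1/4}.
\]
By the Cauchy--Schwarz inequality, $W'$ contains some $Q_A$ with probability at least $e^{-1/4}$. It remains to note that $\frac34e^{-1/4}>\frac12$.
\end{proof}

\subsection{Spread approximation}

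\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Put $p=1/(18s)$, $d=2t$ and $\rho=576st$. Then $\rho/2=8d/p\ge R$. Let $\cG$ consist of all $G\subset[n]$ with $|G|\le q$ that have the following property: for every $X\subset[n]\setminus G$ with $|X|\le R$, a $2p$-random subset of $[n]$ contains a member of $\ff(G,G\cup X)$ with probability at least $1/2$.

Let $G_1,\dots,G_s\in\cG$, and let $U$ be their union. Lemma~\ref{lem:rainbow}, applied to the upper closures of the families $\ff(G_j,U)$, gives pairwise disjoint sets $P_j\in\ff(G_j,U)$. The sets $G_j\cup P_j\in\ff$ have the same pairwise intersections as the sets $G_j$. Hence $\cG$ is admissible.

Fix an $m$-set $E\subset[n]$. Put $V=\{x\in[n]:x>\max E\}$, $v=|V|$ and $h=k-m$. Let $\cR\subset\binom Vh$ consist of the sets $F\setminus E$, where $F\in\ff$ is not supported by $\cG$ and $E(F)=E$. We claim that
\begin{equation}\label{eq:rem}
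|\cR|\le16\rho^d\binom v{h-d}.
\end{equation}
The theorem follows by summing over $E$, because the unions of $E$ with the $(h-d)$-subsets of $V$ are distinct $(k-d)$-sets.

Suppose that~\eqref{eq:rem} fails. Take an inclusion-maximal set $B$ with $|\cR(B)|\ge\rho^{-|B|}|\cR|$, and put $b=|B|\le h$. By maximality, $\cR(B)$ is $\rho$-spread. Let $a_i=\rho^i\binom{v-i}{h-i}$ for $0\le i\le h$, so that $|\cR|\le\min\{a_0,a_b\}$. The ratios $a_{i+1}/a_i=\rho(h-i)/(v-i)$ do not increase. Thus $b\ge d$ would give $|\cR|\le a_d\le\rho^d\binom v{h-d}$. Therefore $b<d$, and $|E\cup B|\le q$.

Let $X$ be disjoint from $E\cup B$, with $|X|\le R$. Let $\cA$ consist of the members of $\cR(B)$ that avoid $X$. Then
\[
|\cA|\ge\Big(1-\frac R\rho\Big)|\cR(B)|\ge\frac12|\cR(B)|\ge8p^{-(d-b)}\binom{v}{h-d},
\]
and $\cA$ is $(\rho/2)$-spread. Lemma~\ref{lem:spread} applies with $h-b$, $d-b$ and $\rho/2$ in place of $h$, $d$ and $\rho$. Since $\cA\subset\ff(E\cup B,E\cup B\cup X)$ and $X$ was arbitrary, we get $E\cup B\in\cG$. This contradicts $\cR(B)\ne\varnothing$.
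\end{proof}

\section{Proof of Theorem~\ref{thm:encoding}}\label{sec:encoding}

In this section, extendability refers to the given family $\cG$.

\subsection{Stable sets}

Let $H\subset[n]$. A \emph{labelled set} is a set $N\subset[n]\setminus H$ together with a \emph{label} $I_x\subset H$ for each $x\in N$. Subsets inherit their labels, and inclusions between labelled sets are understood to preserve labels. For $L\subset H$, put
\[
N\langle L\rangle=L\cup\{x\in N:I_x\subset L\}.
\]

\begin{definition}
A labelled set $N$ is \emph{stable} (with respect to $H$) if $N\langle L\rangle$ is extendable for every $L\subset H$. A stable set $M$ is \emph{minimal over} $N_0\subset M$ if no $N$ with $N_0\subset N\subsetneq M$ is stable.
\end{definition}

\begin{lemma}\label{lem:stable}
\emph{(a)} If $N$ is not stable, then there is a set $Z_N$ of size at most $R$, depending only on $H$ and the labelled set $N$, that meets $M\setminus N$ for every stable $M\supset N$.

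\emph{(b)} If $|H|\ge t$, then every stable set has at least $t$ elements.
\end{lemma}

\begin{proof}
(a) Take the first $L\subset H$, in some fixed order, for which $N\langle L\rangle$ is not extendable. Put $Z_N=Z(N\langle L\rangle)$. By Lemma~\ref{lem:ext}(b), this set meets $M\langle L\rangle\setminus N\langle L\rangle\subset M\setminus N$.

(b) Otherwise Corollary~\ref{cor:FK} gives an extendable set of size $\ell$, contrary to Lemma~\ref{lem:ext}(a).
\end{proof}

Stability involves $2^{|H|}$ conditions, but the size of $Z_N$ does not depend on $H$. Applying (a) repeatedly, we get the following.

\begin{corollary}\label{cor:decode}
Suppose that $H$ and the labelled set $N_0$ are known, and that $M$ is minimal over $N_0$. Then the elements of $M\setminus N_0$ can be listed in such an order that each of them is specified by one number from $[R]$, given the preceding elements and their labels.
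\end{corollary}

\subsection{Counting minimal stable sets}

The function $\phi$ enters through the next lemma. Its Case~2 follows the simplification argument of~\cite{KN24}. Case~3, which keeps the bound linear in $s$, is close in spirit to the colour certificates of~\cite{JJSW25}. Put $K_1=22qt^2R=O(st^4)$.

\begin{lemma}\label{lem:count}
Let $|H|\ge\ell$, and consider only sets all of whose labels are empty. Then no stable set has fewer than $t$ elements, and at most $\phi$ stable sets have $t$ elements. For $j\ge1$, at most $\phi K_1^j$ sets of size $t+j$ are minimal over $\varnothing$.
\end{lemma}

\begin{proof}
Suppose that $s$ stable sets, not necessarily distinct, have all pairwise intersections equal to a set $J$ with $|J|\le\ell$. Adding the same $\ell-|J|$ elements of $H$ to each of them contradicts Lemma~\ref{lem:ext}(a). This proves the first two assertions.

Let $\cS$ be the family of $(t+j)$-sets that are minimal over $\varnothing$, and assume that it is nonempty. A proper subset $A$ of a member of $\cS$ is not stable, so $Z_A$ meets every member of $\cS(A)$. By iteration, $|\cS(A)|\le R^{t+j-|A|}$ for every $A$ with $|A|\le t+j$. In the same way, we find a $j$-set $A$ with $|\cS|\le R^j|\cS(A)|$. Fix it, and put $\cT=\cS(A)$. This family is $t$-uniform. By the first paragraph, every sunflower in $\cT$ has a core of size at least $t-j$. We must show that $|\cT|\le(22qt^2)^j\phi$.

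\textbf{Case 1: $j\ge t$.} Then $|\cT|\le R^t\le(2q)^t\phi\le(2q)^j\phi$.

\textbf{Case 2: $j<t$ and $s\le t+1$.} Each member of $\cT$ shares at least $t-j$ elements with at most $\binom tjR^j\le(tR)^j$ members, including itself. Greedily choose at least $|\cT|/(tR)^j$ members whose pairwise intersections are smaller than $t-j$. They contain no sunflower, so $|\cT|\le(tR)^j\phi\le(2qt^2)^j\phi$.

\textbf{Case 3: $j<t$ and $s\ge t+2$.} Take a prime $P$ with $11qt\le P\le22qt$, and a uniformly random colouring $\chi\colon[n]\to\mathbb Z_P$. Call $T\in\cT$ \emph{crowded} if, for some $J\subsetneq T$, at least $s-1$ elements of $Z_{A\cup J}\setminus T$ have colours in $\chi(T)$. The probability of this is at most
\[
2^t\binom R{s-1}\Big(\frac tP\Big)^{s-1}\le2^t\Big(\frac{2eqt}{P}\Big)^{s-1}\le2^{t-(s-1)}\le\frac12 .
\]
Fix $\chi$ for which at least half of the members of $\cT$ are not crowded. Split these members into at most $P^j$ classes according to the power sums $\sum_{x\in T}\chi(x)^i$, $1\le i\le j$.

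Suppose that a class contains a sunflower $T_1,\dots,T_s$ with core $J$. The petals have the same size, which is at most $j<P$, and the same first $j$ power sums. By Newton's identities, they carry the same multiset of colours. Each of the petals $T_2\setminus J,\dots,T_s\setminus J$ meets $Z_{A\cup J}$, so $T_1$ is crowded, a contradiction. Hence $|\cT|\le2P^j\phi\le(22qt^2)^j\phi$.
\end{proof}

\subsection{The splitting procedure}

Let $F$ be a $k$-set supported by $\cG$. Write $E(F)=\{e_1<\dots<e_m\}$ and $E_i=\{e_{i+1},\dots,e_m\}$. The procedure uses a \emph{threshold}. If $k\ge5t$, the threshold is always $0$. If $k<5t$, put
\[
\delta=k-2t,\qquad u=\lceil\delta/3\rceil,\qquad w=\lceil3k/\delta\rceil .
\]
The threshold is then $0$ until $u$ elements have been discarded, in the sense defined below, and it is $w$ afterwards.

\medskip
\noindent\textbf{Procedure.} Choose an inclusion-minimal extendable set $M_0$ with $E_0\subset M_0\subset F$. It exists because $F$ is supported. Start with $H=\varnothing$, $M=M_0$ and empty labels. For $i=1,\dots,m$, do the following.
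\begin{enumerate}
\item Choose an inclusion-minimal stable set $M'$ with $E_i\subset M'\subset M$. If $M'=M$, go to the next $i$. Otherwise put $B=M\setminus(M'+e_i)$.
\item If $|B|$ is at most the threshold, \emph{keep} $e_i$: move $e_i$ from $M$ to $H$, and add $e_i$ to the label of every element of $B$.
\item If $|B|$ exceeds the threshold, \emph{discard} $e_i$: put $B_{e_i}=B$, and replace $M$ by $M'$. The labels on $B$ do not change any more.
\end{enumerate}

\begin{claim}\label{cl:inv}
After step $i$, where $0\le i\le m$, the set $M$ is minimal over $E_i$, and all labels on $E_i$ are empty. If $M'\ne M$ at step $i\ge1$, then $e_i\notin M'$.
\end{claim}

\begin{proof}
For $i=0$, stability is the same as extendability, so the claim holds. Assume that it holds for $i-1$. If $e_i\in M'$, then $E_{i-1}\subset M'$, and so $M'=M$. The labels on $E_i$ stay empty because $B\cap E_i=\varnothing$. If $M'=M$, or if $e_i$ is discarded, minimality follows from the choice of $M'$.

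Suppose that $e_i$ is kept. Let $H$, $M$ and $\langle\cdot\rangle$ refer to the state before the step, and let $\langle\cdot\rangle^+$ refer to the new labels. The old label of $e_i$ is empty. Hence, for $L\subset H$ and $N\subset M-e_i$,
\[
N\langle L+e_i\rangle^+=(N+e_i)\langle L\rangle,\qquad (M-e_i)\langle L\rangle^+=M'\langle L\rangle .
\]
As $M$ and $M'$ were stable, $M-e_i$ is stable with respect to $H+e_i$. If $E_i\subset N\subset M-e_i$ and $N$ is stable with respect to $H+e_i$, then the first identity shows that $N+e_i\supset E_{i-1}$ was stable before the step. Thus $N=M-e_i$.
\end{proof}

From now on, $H$ and $I_x$ denote the final values. Let $S$ be the final value of $M$; it is minimal over $\varnothing$. Let $b$ be the number of discarded elements, and put
\[
Y=S\cup\bigcup_{e\text{ discarded}}B_e,\qquad g=|Y|,\qquad D=F\setminus Y,\qquad c=|H|+b .
\]
The set $M_0$ is the disjoint union of $Y$, $H$ and the set of discarded elements, and each $B_e$ is nonempty. Therefore
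\begin{equation}\label{eq:sizes}
m\le g+|H|+b\qquad\text{and}\qquad g\ge|S|+b .
\end{equation}
Moreover, the kept and discarded elements together form $E(F)\setminus Y$. Thus \emph{they are the $c$ smallest elements of $D$.}

Call the run \emph{regular} if $|H|\ge\ell$ and all labels on $Y$ are empty. A regular run has $g\ge|S|\ge t$ by Lemma~\ref{lem:count}. For the other runs, $g$ is larger.

\begin{claim}\label{cl:irreg}
Suppose that the run is not regular. If $k\ge5t$, then $g>2t$. If $k<5t$, then $g\ge t+u$.
\end{claim}

\begin{proof}
If $k\ge5t$, all labels are empty, so $|H|<\ell$. By~\eqref{eq:sizes}, $5t\le2g+t-2$.

Let $k<5t$, so that $m=k$. Once the threshold is $w$, each discard removes more than $w$ elements from $M$. So there are fewer than $k/w\le u$ such discards, and $b\le2u-1$. If $|H|\le\ell$, then
\[
g\ge k-\ell-(2u-1)=t+\delta+2-2u\ge t+u .
\]
If $|H|\ge t$, then some label is nonempty. Hence the threshold was raised, and $b\ge u$. Lemma~\ref{lem:stable}(b) gives $|S|\ge t$, and~\eqref{eq:sizes} gives $g\ge t+u$.
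\end{proof}

\subsection{Encoding}

The \emph{place} of $x\in Y$ records whether $x\in S$ and, if not, the position in $D$ of the element $e$ with $x\in B_e$. There are at most $m+1\le6t$ possible places. Labels are also recorded by the positions of their elements in $D$, so they are subsets of $[m]$.

\begin{claim}\label{cl:decode}
The set $Y$ can be listed in such an order that $F$ is determined by $D$, by $c$, and by a place, a label and a number from $[R]$ for each term of the list. The data $D$, $c$ and the places of the elements of $Y\setminus S$ determine $H$. If the labelled set $S$ is given, then no data for its elements are needed.
\end{claim}

\begin{proof}
Since every $B_e$ is nonempty, the places show which of the $c$ smallest elements of $D$ were discarded. The others form $H$. The set $S$ is minimal over $\varnothing$, so Corollary~\ref{cor:decode} recovers it.

We recover the sets $B_e$ in decreasing order of $e$. Let $e=e_i$. At step $i$, stability was taken with respect to $H_e=\{h\in H:h<e\}$. The set $M'$ at that step consisted of
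\begin{itemize}
\item the elements $x$ of $S$ and of the sets $B_{e'}$ with $e'>e$, with labels $I_x\cap H_e$;
\item the kept and discarded elements larger than $e$, with empty labels.
\end{itemize}
All of this is already known. Before the step, the set $M=(M'+e)\cup B_e$ was minimal over $E_{i-1}$, and $e$ had an empty label. As $E_{i-1}\subset M'+e$, the set $M$ was also minimal over $M'+e$. So Corollary~\ref{cor:decode} recovers $B_e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:encoding}]
Fix one run for each supported set $F$, and write $g=t+j$. We have seen that $j\ge0$, and that $j\ge1$ unless the run is regular. For given $j$, there are $\binom n{k-t-j}$ choices of $D$. It suffices to show that each $D$ arises from at most $\phi K^j$ sets $F$. Note that there are at most $6t$ choices of $c$.

\textbf{Case 1: regular runs with $j=0$.} Since $|S|\ge t$, we have $b=0$ and $Y=S$. Thus $H$ contains the set $H_0$ of the $\ell$ smallest elements of $D$, and $S$ is stable with respect to $H_0$. By Lemma~\ref{lem:count}, there are at most $\phi$ choices of $S$.

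\textbf{Case 2: regular runs with $j\ge1$.} Let $|S|=t+i$, where $0\le i\le j$. Choose $c$, and choose the places and numbers of the $j-i$ elements of $Y\setminus S$. This determines $H$. Lemma~\ref{lem:count} then leaves at most $\phi K_1^i$ choices of $S$. By Claim~\ref{cl:decode}, and since $mR\le K_1$, the number of sets $F$ is at most
\[
6t\sum_{i=0}^j\phi K_1^i(mR)^{j-i}\le\phi\,(12tK_1)^j\le\phi\,(C_3st^5)^j .
\]

\textbf{Case 3: runs that are not regular, $k\ge5t$.} All labels are empty, and $j>t$ by Claim~\ref{cl:irreg}. By Claim~\ref{cl:decode}, the number of sets $F$ is at most
\[
6t\,(6tR)^{t+j}\le6t\cdot\phi\,(84t^2)^t(42st^2)^j\le\phi\,(C_4st^4)^j .
\]

\textbf{Case 4: runs that are not regular, $k<5t$.} Each kept element enters at most $w$ labels. Written one after another with separators, the labels form a word of length at most $wm+g$ in an alphabet of $m+1$ letters. There are at most $(m+2)^{wm+g}\le(6t)^{wm+g}$ such words. As $g\le m<5t$ and $t\ge2$, the number of sets $F$ is at most
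\[
6t\,(6tR)^g(6t)^{wm+g}\le s^{t+j}\,t^{C_5wt}\le\phi\,s^j\,t^{(C_5+1)wt}.
\]
By Claim~\ref{cl:irreg}, $j\ge u$. Also $w\le4k/\delta$, $t\le k/2$ and $u\ge\delta/3$, so $wt\le6jk^2/\delta^2$. Hence the number of sets $F$ is at most $\phi\,\big(s\,t^{C_6k^2/\delta^2}\big)^j$.

For $j\ge1$, the bound from Case 2 and the bound from Case 3 or 4 add up to at most $\phi K^j$, provided that $C$ is large enough.
\end{proof}

\section{Proof of Theorem~\ref{thm:boundary}}\label{sec:2t}

For $k=2t$, there may be no additional cheap element to pay for the labels. We therefore construct labels that are common to all members of a hypothetical sunflower. The closure operation below is adapted from~\cite{BBS23}, where it is applied within a single set.

Use Section~\ref{sec:ext} with $\cG=\ff$. A \emph{derivation from $A$} is a sequence $x_1,\dots,x_a$ such that, for each $i$, we have $x_i\in Z(A_i)$ for some set $A_i\subset A\cup\{x_1,\dots,x_{i-1}\}$ that is not extendable. Let $\Gamma(A)$ be the set of elements that occur in derivations from $A$ of length at most $2t^2$. If $|A|=\ell$, there are at most $2^{3t^2}R$ choices for each term, and so
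\[
|\Gamma(A)|\le\Lambda:=2t^2\big(2^{3t^2}R\big)^{2t^2}.
\]
Call a $t$-set $D$ \emph{independent} if $y\notin\Gamma(D-y)$ for all $y\in D$.

For $X\subset F\in\ff$, let $[X]_F$ be the union of $X$ and all derivations from $X$ that lie inside $F$. This set is monotone in $X$. A single derivation of length at most $2t$ lists all of $[X]_F\setminus X$. Moreover, $[X]_F$ is extendable: otherwise $Z([X]_F)$ would meet $F$, and this derivation could be continued by a new element of $F$.

\begin{lemma}\label{lem:indep}
If $D$ is independent, then $|\ff(D)|\le\phi$.
\end{lemma}

\begin{proof}
Otherwise the $t$-uniform family $\ff(D)$ contains a sunflower $T_1,\dots,T_s$. Its core $J$ has size at most $\ell$. Put $F_j=D\cup T_j$ and $U=D\cup J$, so that $F_i\cap F_j=U$ for $i\ne j$. Call $X\subset U$ \emph{closed} if $[X]_{F_j}\cap U=X$ for every $j$. The set $U$ is closed, and intersections of closed sets are closed by monotonicity.

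For $y\in D$, start with $X=D-y$. While $X$ is not closed, replace it by a larger set of the form $[X]_{F_j}\cap U$. After at most $|J|+1\le t$ replacements, we reach a closed set $M_y\supset D-y$. Each replacement uses a derivation of length at most $2t$. Concatenating these derivations, we get $M_y\subset(D-y)\cup\Gamma(D-y)$. As $D$ is independent, $M_y\cap D=D-y$.

For $x\in J$, put $I_x=\{y\in D:x\notin M_y\}$. By Corollary~\ref{cor:FK}, there is $L\subset D$ such that the closed set
\[
X=U\cap\bigcap_{y\in D\setminus L}M_y=L\cup\{x\in J:I_x\subset L\}
\]
has size $\ell$. The sets $[X]_{F_1},\dots,[X]_{F_s}$ are extendable, and any two of them intersect exactly in $X$. This contradicts Lemma~\ref{lem:ext}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
By Lemma~\ref{lem:indep}, at most $\phi\binom nt$ members of $\ff$ contain an independent $t$-set. Let $F$ be any other member. Every $A\subset F$ with $|A|\ge t$ has an element $y$ that belongs to $\Gamma(A')$ for some $\ell$-set $A'\subset A-y$. Remove such elements from $F$ one by one, until $\ell$ elements remain. Reversing this process, we obtain $F$ from an $\ell$-set in $t+1$ steps, with at most $2^{2t}\Lambda$ choices at each step. Hence the number of such sets $F$ is at most
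\[
(2^{2t}\Lambda)^{t+1}\binom n\ell\le(2^{t^2}s)^{C_1t^3}\binom n{t-1}.\qedhere
\]
\end{proof}

\section{Conclusion}

We have shown that the Frankl--F\"uredi bound holds, with relative error $st^{O(1)}k/n$, whenever $k\ge(2+\varepsilon)t$. We have also shown that their asymptotic formula is valid for $k=2t$. One would like to have~\eqref{eq:main} for all $k\ge2t-1$, with $K=O(st)$. We fall short of this in three respects.

First, the case $k=2t-1$ remains open. There the set $D$ in Lemma~\ref{lem:indep} has only $t-1$ elements, and Corollary~\ref{cor:FK} is false for $|H|=t-1$. Families built from designs also reach the order $n^{k-t}$ in this case.

Second, for $k=2t+o(t)$ our value of $K$ is not polynomial in $t$, and for $k=2t$ it is not linear in $s$. For $k>2t$, the loss occurs only in runs that are not regular. We count them without using $\phi$, and the resulting factor is paid for by only about $(k-2t)/3$ additional cheap elements.

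Third, we have not optimized the exponent $5$ in~\eqref{eq:K}. When $t$ grows, we also do not know whether the upper bound is asymptotically attained already for $n=\mathrm{poly}(s,t)k$ and $s\ge3$. By Example~\ref{ex}, this would follow from the existence of nearly extremal sunflower-free families of $t$-sets on $\mathrm{poly}(s,t)$ points.

\end{document}
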